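\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, enumitem, parskip}
\usepackage[in]{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}
\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheoremstyle{para}{11pt}{3pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{~#3.}}
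\theoremstyle{para}
\newtheorem{pp}[subsection]{}
\numberwithin{equation}{subsection}

\begin{document}

\title{A short proof that coarse base change fails for modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{C}esnavi\v{c}ius showed that for infinitely many levels $H$, among them $\Gamma_1(4)$, the coarse moduli space of the modular stack $\sX_H$ is incompatible with reduction modulo $2$. We reprove this by dividing an anti-invariant element of a discrete valuation ring by an invariant one. The resulting criterion involves a single geometric point, which the Tate curve provides, so Drinfeld level structures play no role. The same proof covers $\Gamma_1(2^m)$ for every $m \ge 2$ and settles the entries of a table of Katz and Mazur that had remained open.
\end{abstract}

\maketitle

\section{Introduction}

\begin{pp}[The problem]
An open subgroup $H \subset \GL_2(\widehat{\bZ})$ gives rise to a modular stack $\sX_H$ over $\bZ$ and to its coarse moduli space $X_H$. Locally, $X_H$ is the spectrum of a ring of invariants of a finite group, and an invariant modulo $2$ need not lift to an invariant. For a stack $\sU$ with coarse space $U$, we say that \emph{coarse base change to $\bF_2$ fails} if $\sU_{\bF_2} \to U_{\bF_2}$ is not a coarse moduli space morphism. Our goal is to prove such failure for modular stacks by writing down an invariant that does not lift.
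\end{pp}

\begin{pp}[Earlier work] \label{earlier}
Katz and Mazur recorded in \cite[8.5.4]{KM85} many levels for which coarse base change holds away from $j = 0, 1728, \infty$, and left some cases undecided. \v{C}esnavi\v{c}ius proved in \cite[Theorems 3.2, 4.2, 5.2]{Ces17a} that it fails for $\Gamma_1(4) \cap \Gamma_0(4n)$ and for $\Gamma_1^\bal(4)$, even on fiberwise dense opens. These examples are his, as is the insight that the cause is a jump of the generic stabilizer in characteristic $2$.

His criterion \cite[Theorem 2.1]{Ces17a} compares two degrees of an auxiliary level cover, and its proof uses the openness of the regular locus, miracle flatness, and rigidification. It requires the inertia to be constant on an open of the possibly nonreduced $\bF_2$-fiber. He checks this level by level with the theory of cyclic subgroups and their reductions from \cite[Chapters 6, 7, 12, 13]{KM85}. We know of no other proof in the literature.
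\end{pp}

\begin{pp}[The results and the method]
Theorem \ref{crit} strengthens that criterion: it asks only for the order of the automorphism group of one geometric point. Its proof is a few lines of computation in the local ring at this point. Theorem \ref{tate} finds the point on the Tate curve whenever $H$ contains a suitable matrix. Two matrices then suffice to treat, in Theorem \ref{examples}, all the levels
\[
\Gamma_1(2^m) \cap \Gamma_0(n) \quad \text{with $m \ge 2$ and $n \ge 1$} \qquad \text{and} \qquad \Gamma_1^\bal(4).
\]
The cases with $m \ge 3$ go beyond \cite{Ces17a}. Apart from the definitions, we use the local quotient structure of Deligne--Mumford stacks (\S\ref{local}) and the description of the torsion of the Tate curve (\S\ref{tate-facts}).

Both ingredients have classical antecedents. The computation in the local ring is a form, for a group of order $2$ and an arbitrary residue field extension, of the well-known fact that wild ramification makes the first Galois cohomology of the ring of integers nonzero (see \cite{Sen69}, \cite{Hes04}). Probing the fibers of modular curves with the Tate curve is a standard technique of \cite{DR73} and \cite{KM85}.
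\end{pp}

\begin{pp}[Notation and conventions] \label{conv}
Choose $N \ge 1$ such that $H$ contains the kernel of reduction modulo $N$. A level $H$ structure on an elliptic curve $E$ over a $\bQ$-scheme is a section of $\Isom((\bZ/N\bZ)^2, E[N])/H$. As in \cite[IV.3.3]{DR73}, the stack $\sX_H$ is the normalization of $\sX(1)$ in the $\bQ$-stack of elliptic curves with such a structure, and $\sY_H \subset \sX_H$ is the dense open where the curve is smooth. Thus, $\sX_H$ is a normal, separated Deligne--Mumford stack, flat and of finite type over $\bZ$, and $\sY_H \to \sY(1)$ is representable and finite.

For an elliptic curve $E$ over any scheme $S$, we write $Z_E$ for the finite $S$-scheme $S \times_{\sY(1)} \sY_H$, and $z \mapsto -z$ for the involution of $Z_E$ induced by $[-1]_E$. The automorphism group of a geometric point $(E, z)$ of $\sY_H$ is the stabilizer of $z$ in $\Aut(E)$. If $j(E) \neq 0, 1728$, then $\Aut(E) = \{\pm 1\}$ has order $2$ (see \cite[III.10.1]{Sil09}). The fibers of $\sY_H$ over $\bZ$ are of pure dimension $1$ and are quasi-finite over the $j$-line, so their generic points are the points at which $j$ is transcendental over the prime field.

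We view $\GL_2(\bZ_2)$ as the subgroup of $\GL_2(\widehat{\bZ})$ whose components at the odd primes are the identity. In contrast, $-1 \in \GL_2(\widehat{\bZ})$ has the component $-1$ at every prime.
\end{pp}

\section{A stabilizer of order $2$ in codimension $1$ obstructs coarse base change}

\begin{pp}[The local structure of a coarse space] \label{local}
Let $\sU$ be a separated Deligne--Mumford stack of finite type over a Noetherian ring. Its coarse moduli space morphism $\pi \colon \sU \to U$ is a homeomorphism, satisfies $\sO_U = \pi_* \sO_\sU$, and commutes with flat base change in $U$ (see \cite[\S11.1]{Ols16}). Let $\xi$ be a geometric point of $\sU$, set $G = \Aut(\xi)$, and let $R$ and $A$ be the strict local rings of $\sU$ at $\xi$ and of $U$ at $\pi(\xi)$. Then $G$ acts on $R$, trivially on the residue field, and
\begin{equation} \label{chart}
\sU \times_U \Spec A \cong [\Spec R/G], \qquad A = R^G.
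\end{equation}
This is the strictly local form of \cite[11.3.1]{Ols16}, which states that over an \'etale neighborhood of $\pi(\xi)$ the stack $\sU$ is $[V/G]$ for a scheme $V$ that is finite over this neighborhood. Indeed, a lift of $\xi$ to $V$ is fixed by all of $G$, so it is alone in its fiber, and the base change of $V$ to $A$ is $\Spec R$.
\end{pp}

\begin{thm} \label{crit}
Let $\sU$ be a normal, separated Deligne--Mumford stack that is flat and of finite type over $\bZ_{(2)}$. Assume that
\begin{enumerate}[label={\upshape(\roman*)}]
\item \label{crit-i} no geometric generic point of $\sU_\bQ$ has a nontrivial automorphism;
\item \label{crit-ii} some geometric generic point $\xi$ of $\sU_{\bF_2}$ has an automorphism group of order $2$.
\end{enumerate}
Then coarse base change to $\bF_2$ fails for $\sU$.
\end{thm}

\begin{proof}
We use \eqref{chart} at $\xi$, with $G = \{1, \sigma\}$. The Noetherian local ring $R$ is normal and $\bZ_{(2)}$-flat, and $R/2R$ is Artinian, so $R$ is a discrete valuation ring. By \ref{crit-i}, $\sigma$ acts nontrivially on $R$, so some element of the form $r - \sigma(r)$ is nonzero. We may therefore choose
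\[
x \in R \setminus \{0\} \quad \text{of least valuation subject to} \quad \sigma(x) = -x.
\]
The class of $x$ in $R/2R$ is invariant. If $\sU_{\bF_2} \to U_{\bF_2}$ were a coarse moduli space morphism, then flat base change would give $A/2A = (R/2R)^G$, and we could write
\[
x = a + 2y \qquad \text{with} \qquad a \in R^G, \quad y \in R.
\]
Adding to this equation its image under $\sigma$ and cancelling $2$, we get $a = -(y + \sigma(y))$. Since $\sigma$ acts trivially on the residue field, which has characteristic $2$, it follows that $a$ is a nonunit. One of the two invariant nonunits $a$ and $2$, call it $c$, divides the other, and hence divides $x$. Then $x/c \in R$ is negated by $\sigma$ and has smaller valuation than $x$, a contradiction.
\end{proof}

\begin{cor}[{\cite[Theorem 2.1]{Ces17a}}]
Let $\sU \subset (\sY_H)_{\bZ_{(2)}}$ be an open substack. Assume that all geometric points of $\sU_\bQ$ have trivial automorphism groups and that the inertia stack of some nonempty open $\sU' \subset \sU_{\bF_2}$ is the constant group $\{\pm 1\}$. Then coarse base change to $\bF_2$ fails both for $\sU$ and for $\sX_H$.
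\end{cor}

\begin{proof}
For $\sU$, take $\xi$ to be a geometric generic point of $\sU'$. The claim for $\sX_H$ follows because $\sU$ is the preimage of an open of $(X_H)_{\bZ_{(2)}}$ and coarse spaces commute with flat base change.
\end{proof}

\begin{rem}
Constancy of the inertia forces $\sigma$ to be trivial on $R/2R$, whereas we needed triviality only on the residue field. The difference is illustrated by complex conjugation, which is trivial on $\bZ_2[\zeta_4]/(2)$ but not on $\bZ_2[\zeta_8]/(2)$.
\end{rem}

\section{The Tate curve supplies the stabilizer}

\begin{pp}[The Tate curve] \label{tate-facts}
The Tate curve is an elliptic curve $E$ over $\bZ\lau{q}$ with $j(E) = q^{-1} + 744 + \cdots$. For fields $K$ that contain $\bZ\lau{q}$, there is an isomorphism of groups
\begin{equation} \label{torsion}
E[N](K) \cong \{ x \in K^\times \mid x^N \in q^\bZ \}/q^\bZ
\end{equation}
that is functorial in $K$ (see \cite[8.7--8.8]{KM85}).
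\end{pp}

\begin{thm} \label{tate}
Let $H \subset \GL_2(\widehat{\bZ})$ be an open subgroup that does not contain $-1$, but does contain a conjugate of $-\tau$ for some
\[
\tau = \mat{u}{w}{0}{1} \in \GL_2(\bZ_2).
\]
Then coarse base change to $\bF_2$ fails for $\sX_H$, and also for every open substack $\sU$ of $\sX_H$ or of $(\sX_H)_{\bZ_{(2)}}$ such that $\sU_{\bF_2}$ is dense in $(\sX_H)_{\bF_2}$.
\end{thm}

\begin{proof}
We apply Theorem \ref{crit} to $\sU_{\bZ_{(2)}}$. Since $-1 \notin H$, in characteristic $0$ no level $H$ structure is fixed by $-1$, which gives \ref{crit-i}. The open $\sU$ contains every generic point of $(\sY_H)_{\bF_2}$, so for \ref{crit-ii} it suffices to find such a point that is fixed by $-1$.

Let $\zeta$ be a primitive $N$-th root of unity, and consider the normal domain
\[
B = \bZ[\zeta]\lau{t} \supset \bZ\lau{q}, \qquad q = t^N,
\]
with its fraction field $K$. Choose a residue field $k$ of $\bZ[\zeta]$ of characteristic $2$, and let $\rho \colon B \to k\lau{t}$ be the reduction map. Regard $u$ and $w$ as entries of $\tau \in \GL_2(\widehat{\bZ})$, so that their odd components are $1$ and $0$. The substitution
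\[
s \colon \ \zeta \mapsto \zeta^u, \quad t \mapsto \zeta^w t
\]
is a $\bZ\lau{q}$-automorphism of $B$. The roots of unity $\zeta^{u - 1}$ and $\zeta^w$ have $2$-power order, so they map to $1$ in $k$, and $\rho \circ s = \rho$.

By \eqref{torsion}, the pair $(\zeta, t)$ is a basis of $E[N](K)$, and the corresponding isomorphism $\alpha \colon (\bZ/N\bZ)^2 \to E[N](K)$ satisfies $s \circ \alpha = \alpha \circ \tau$. Choose $g \in \GL_2(\widehat{\bZ})$ with $-g^{-1}\tau g \in H$. The level structure $z = \alpha g H \in Z_E(K)$ then satisfies
\[
s(z) = \alpha \tau g H = -\alpha g H = -z.
\]
Since $Z_E$ is finite over $\bZ\lau{q}$ and $B$ is normal, $Z_E(K) = Z_E(B)$. We may thus reduce $z$ and obtain
\[
\rho(z) = \rho(s(z)) = -\rho(z) \qquad \text{in} \quad Z_E(k\lau{t}).
\]
Finally, $j(E) \in k\lau{t}$ has a pole, so it is transcendental over $\bF_2$. By \S\ref{conv}, the geometric point given by $(E, \rho(z))$ is a generic point of $(\sY_H)_{\bF_2}$ with automorphism group $\{\pm 1\}$.
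\end{proof}

\section{Coarse base change fails for $\sX_{\Gamma_1(2^m) \cap \Gamma_0(n)}$ and for $\sX_1^\bal(4)$}

For a matrix $\mat{a}{b}{c}{d} \in \GL_2(\widehat{\bZ})$, membership in $\Gamma_0(n)$ means that $c \equiv 0 \bmod n$. Membership in $\Gamma_1(n)$ requires in addition that $a \equiv 1 \bmod n$, and membership in $\Gamma_1^\bal(n)$ that $a \equiv d \equiv 1 \bmod n$.

\begin{thm} \label{examples}
Let $H$ be $\Gamma_1(2^m) \cap \Gamma_0(n)$ with $m \ge 2$ and $n \ge 1$, or let $H$ be $\Gamma_1^\bal(4)$. Then coarse base change to $\bF_2$ fails for $\sX_H$ and for each of its $\bZ_{(2)}$-fiberwise dense open substacks.
\end{thm}

\begin{proof}
In each case $H \subset \Gamma_1(4)$, so $-1 \notin H$, and it remains to give the $\tau$ of Theorem \ref{tate}.

For $\Gamma_1(2^m) \cap \Gamma_0(n)$, take $\tau = \mat{-1}{0}{0}{1}$. Then $-\tau$ is diagonal and its $2$-adic component is $\mat{1}{0}{0}{-1}$, so $-\tau \in H$.

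For $\Gamma_1^\bal(4)$, take $\tau = \mat{1}{1}{0}{1}$ and $g = \mat{1}{0}{2}{1}$. The $2$-adic component of $-g^{-1}\tau g$ is $\mat{-3}{-1}{4}{1}$, so $-g^{-1}\tau g \in H$. (This is the familiar computation that shows the cusp $\frac{1}{2}$ of $\Gamma_1(4)$ to be irregular.)
\end{proof}

\begin{rem}
The case $m = 2$ and the balanced case recover \cite[Theorems 3.2, 4.2, 5.2]{Ces17a}. According to \cite[\S1.3]{Ces17a}, the entries of the table \cite[8.5.4]{KM85} that those theorems leave undecided are $[\Gamma_1(2^m)]$ and $[\Gamma_0(2^r; m, 0)]$ with $m \ge 3$. Under the comparison \cite[6.3]{Ces17b} between the definitions of \cite{KM85} and \cite{DR73}, these are the levels $\Gamma_1(2^m)$ and $\Gamma_1(2^m) \cap \Gamma_0(2^r)$. By Theorem \ref{examples}, the answer in each of these entries is negative.
\end{rem}

\begin{thebibliography}{\v{C}es17b}

\bibitem[\v{C}es17a]{Ces17a}
K. \v{C}esnavi\v{c}ius, \emph{Coarse base change fails for some modular curves}, Algebr. Geom. \textbf{4} (2017), 444--451; numbering as in arXiv:1608.01249.

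\bibitem[\v{C}es17b]{Ces17b}
K. \v{C}esnavi\v{c}ius, \emph{A modular description of $\mathscr{X}_0(n)$}, Algebra Number Theory \textbf{11} (2017), 2001--2089.

\bibitem[DR73]{DR73}
P. Deligne and M. Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, Modular functions of one variable, II, Lecture Notes in Math. \textbf{349}, Springer, 1973, 143--316.

\bibitem[Hes04]{Hes04}
L. Hesselholt, \emph{Galois cohomology of Witt vectors of algebraic integers}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004), 551--557.

\bibitem[KM85]{KM85}
N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. \textbf{108}, Princeton University Press, 1985.

\bibitem[Ols16]{Ols16}
M. Olsson, \emph{Algebraic spaces and stacks}, Amer. Math. Soc. Colloq. Publ. \textbf{62}, American Mathematical Society, 2016.

\bibitem[Sen69]{Sen69}
S. Sen, \emph{On automorphisms of local fields}, Ann. of Math. (2) \textbf{90} (1969), 33--46.

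\bibitem[Sil09]{Sil09}
J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Grad. Texts in Math. \textbf{106}, Springer, 2009.

\end{thebibliography}

\end{document}
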